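\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\raising}[2]{\left(#1\right)^{\overline{#2}}}
\newcommand*\HGF[5]{{}_{#1}F_{#2}\left(\genfrac..{0pt}{}{#3}{#4};#5\right)}

\title[Zeros of hypergeometric polynomials via power sums]{Zeros of generalized hypergeometric polynomials via power sums. A short proof of the $S$-transform formula}
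\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'{\i}nez-Finkelshtein, Morales and Perales showed that the limit zero distributions of generalized hypergeometric polynomials with varying parameters have compact support and an explicit rational $S$-transform. We give a short, self-contained proof. The ratio of consecutive coefficients yields an exact matrix equation for the first $n$ moments of the zeros. Taking norms in this equation bounds the moments, and hence the zeros; letting $n\to\infty$ in it gives the $S$-transform.

The argument uses no convolutions, cumulants or properties of classical orthogonal polynomials, and it allows complex zeros and complex parameters. We also clarify a boundary case in which all the zeros can escape to infinity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many classical and multiple orthogonal polynomials are terminating series ${}_{s+1}F_t$, with numerator parameters $-n,a_1,\dots,a_s$ and denominator parameters $b_1,\dots,b_t$. When $a_i/n\to A_i$ and $b_j/n\to B_j$, it is natural to ask how the rescaled zeros are distributed for large $n$. Mart\'{\i}nez-Finkelshtein, Morales and Perales gave an answer in \cite[Theorem 3.9]{MMP}: under mild conditions on $A_i$ and $B_j$, every limit distribution has compact support, and its $S$-transform is a quotient of linear factors, one for each parameter. The zeros need not be real. A proof therefore has two tasks: to confine the zeros in the complex plane, and to identify the limit.

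The proof in \cite{MMP} writes the polynomial as a finite free multiplicative convolution of ${}_2F_1$, ${}_1F_1$ and ${}_2F_0$ polynomials. These factors are analyzed using the differential equations and the location of the zeros of Jacobi and Laguerre polynomials. They are then recombined by an extension to complex zeros of the limit theorem for finite free convolution, which rests on the combinatorics of finite free cumulants \cite{AGP,AP}.

A second approach reads the limit distribution from the coefficients. It goes back to Van Assche, Fano and Ortolani \cite{VFO}. Its recent forms are the finite $S$-transform of Arizmendi, Fujie, Perales and Ueda \cite{AFPU}, the exponential profiles of Jalowy, Kabluchko and Marynych \cite{JKM1,JKM2}, and Van Assche's treatment of multiple orthogonal polynomials \cite{VA}. This approach leads quickly to the formula, but the general theorems behind it assume that the zeros are real.

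The closest approach to ours turns the hypergeometric differential equation into an equation of Riccati type for the logarithmic derivative. Once the zeros are known to be bounded, passing to the limit in that equation is standard. Abathun and B{\o}gvad \cite[Theorem 3.8]{AB} obtained the algebraic equation for the Cauchy transform in this way when $s=t$; see also \cite{Wolfs}. For the boundedness of the zeros they adapt a theorem of Borcea, B{\o}gvad and Shapiro \cite{BBS}, to whom we owe the idea of estimating the expansion of the logarithmic derivative at infinity. That step of \cite{AB} requires the $A_i$ to be distinct and to avoid $[-1,+\infty)$, which excludes even the classical Jacobi polynomials. There is a concrete obstacle: to compute the moment of order $k+1$ from the Riccati equation, one divides by $\prod_i(a_i+n-1-k)$, and for $a_i>0$ this product can vanish at some $k\ge n$.

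The point of this paper is that those moments are never needed. By a classical inequality of Tur\'an, whose short proof we include in Section~\ref{sec:turan}, the first $N$ power sums of $N$ complex numbers control their size. We may thus truncate the Riccati equation before the obstacle is reached. What remains is an identity for a triangular matrix (Lemma~\ref{lem:identity}), and it performs both tasks: one norm estimate bounds the moments (Lemma~\ref{lem:bound}), and the limit of the identity is the formula for the $S$-transform (Theorem~\ref{thm:main}). All values of $s$ and $t$ are treated at once, and no result from the works above is used.

The proof is complete at the end of Section~\ref{sec:main}. It allows complex parameters and does not need the hypothesis $A_i\ne B_j$ of \cite{MMP}. Section~\ref{sec:escape} discusses the case $A_i=0$, in which the limit can be the zero measure and the original statement has to be read with this possibility excluded. There we also extend the theorem to $A_i\in(-1,0)$ under a separation condition, and Section~\ref{sec:example} applies the extension to Jacobi--Pi\~neiro polynomials.

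\section{Preliminaries}

\subsection{Notation}\

We write $\Z_n=\{0,1,\dots,n-1\}$ and $\raising{a}{k}=a(a+1)\cdots(a+k-1)$. For a tuple $\bm a$, the symbol $\raising{\bm a}{k}$ is the product of these \textbf{rising factorials} over its entries.

The \textbf{normalized zero-counting measure} of a polynomial $p$ with zeros $\lambda_1,\dots,\lambda_n$ is $\chi(p)=\frac1n\sum_l\delta_{\lambda_l}$. A measure $\mu$ on $\C$ is a \textbf{weak-* limit} of $\chi(p_n)$ along an infinite set $\Lambda\subset\N$ if $\int f\,d\chi(p_n)\to\int f\,d\mu$, $n\in\Lambda$, for every continuous $f$ with compact support. This definition allows loss of mass, so our results apply in particular to limits taken against all bounded continuous functions.

\subsection{Hypergeometric polynomials}\

Fix integers $s,t\ge0$. Let $\bm a_n=(a_1^{(n)},\dots,a_s^{(n)})\in\C^s$ and $\bm b_n=(b_1^{(n)},\dots,b_t^{(n)})\in\C^t$. As in \cite{MMP}, we assume throughout that no entry of these tuples belongs to $-\Z_n$, so that
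\begin{equation}\label{eq:pn}
p_n(x)=\HGF{s+1}{t}{-n,\ \bm a_n}{\bm b_n}{n^{t-s}x}
=\sum_{l=0}^n\frac{\raising{-n}{l}\raising{\bm a_n}{l}}{\raising{\bm b_n}{l}}\,\frac{(n^{t-s}x)^l}{l!}
\end{equation}
is well defined and has degree $n$. We list its zeros so that $|\lambda_1|\ge\dots\ge|\lambda_n|$ and, suppressing the dependence on $n$, put
$$
q(z)=\prod_{l=1}^n(1-\lambda_lz)=\sum_{k=0}^nc_kz^k,\qquad
\alpha_i=\frac{a_i^{(n)}+n-1}{n},\qquad \beta_j=\frac{b_j^{(n)}+n-1}{n}.
$$
Up to a common factor, $c_k$ is the coefficient of $x^{n-k}$ in \eqref{eq:pn}. Dividing consecutive coefficients, we get for $k\in\Z_n$
\begin{equation}\label{eq:ratio}
-\frac{k+1}{n}\,c_{k+1}=H_n\Big(-\frac kn\Big)\,c_k,
\qquad\text{where}\quad
H_n(w)=(w+1)\,\frac{\prod_{j=1}^t(w+\beta_j)}{\prod_{i=1}^s(w+\alpha_i)}.
\end{equation}
Here $\alpha_i-k/n\ne0$ by our standing assumption. Relation \eqref{eq:ratio} is the only property of $p_n$ that the proof uses. Up to normalization, the ratio $c_k/c_{k+1}$ is the finite $S$-transform of \cite{AFPU}.

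\subsection{Integral transforms of measures}\

Let $\mu$ be a compactly supported probability measure on $\C$, with \textbf{moments} $m_k(\mu)=\int x^k\,d\mu(x)$. Its \textbf{$M$-transform} and \textbf{Cauchy transform} are given, for small $z$ and large $u$, by
$$
\MM_\mu(z)=\sum_{k\ge1}m_k(\mu)z^k,\qquad
\mathcal G_\mu(u)=\int\frac{d\mu(x)}{u-x}=\frac{1+\MM_\mu(1/u)}{u}.
$$
If $m_1(\mu)\ne0$, then $\MM_\mu$ has a functional inverse near the origin, and the \textbf{$S$-transform} is
\begin{equation}\label{eq:defS}
\mathcal S_\mu(w)=\frac{w+1}{w}\,\MM_\mu^{-1}(w).
\end{equation}

\subsection{Power sums and the largest zero}\label{sec:turan}\

The following inequality is due to Tur\'an, with a constant that comes from Buckholtz; see \cite{Buckholtz,Turan}. The argument is also classical.

\begin{thmx}\label{thm:turan}
Let $L>0$, and suppose that the power sums $\sigma_k=\lambda_1^k+\dots+\lambda_N^k$ of $N$ complex numbers satisfy $|\sigma_k|\le NL^k$ for $1\le k\le N$. Then $|\lambda_l|<5L$ for all $l$.
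\end{thmx}

\begin{proof}
By scaling, assume $L=1$. The polynomial $h(z)=\prod_{l\le N}(1-\lambda_lz)$ is the Taylor polynomial of order $N$ of
$$
E(z)=\exp\Big(-\sum_{k=1}^N\frac{\sigma_k}{k}z^k\Big)=\sum_{k\ge0}E_kz^k .
$$
The numbers $|E_k|$ are at most the corresponding coefficients of $\exp(N\sum_{k\ge1}z^k/k)=(1-z)^{-N}$, so $\sum_k|E_k|2^{-k}\le2^N$. Hence, for $|z|\le1/5$,
$$
|E(z)-h(z)|\le(2/5)^{N+1}\,2^N<(4/5)^N\le(1-|z|)^N\le|E(z)|,
$$
and $h(z)\ne0$.
\end{proof}

\section{General results}

\subsection{An exact equation for the moments}\

Fix $1\le N\le n$, and let $V_N$ be the $N$-dimensional algebra of power series in $z$ modulo $z^N$. With $m_k=m_k(\chi(p_n))$, set
$$
D=-\frac zn\,\frac{d}{dz},\qquad
M(z)=\sum_{k\ge1}m_kz^k=\frac1n\sum_{l=1}^n\frac{\lambda_lz}{1-\lambda_lz}=\frac{D[q]}{q}.
$$
We identify a power series with the operator of multiplication by it on $V_N$. In the basis $1,z,\dots,z^{N-1}$, the operator $D$ is diagonal with entries $-k/n$, $k\in\Z_N$, and $M$ is strictly lower triangular. Thus $D+\alpha_i$ and $D+M+\alpha_i$ are invertible, and the matrices $H_n(D)$ and $H_n(D+M)$ are well defined.

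\begin{lemma}\label{lem:identity}
In $V_N$,
\begin{equation}\label{eq:identity}
m_1+m_2z+\dots+m_Nz^{N-1}=H_n(D+M)[1].
\end{equation}
\end{lemma}

\begin{proof}
By the product rule, $D[qf]=q\cdot(D+M)[f]$ for $f\in V_N$. Since $q(0)=1$, multiplication by $q$ is invertible, so it conjugates $D+M$ to $D$, and hence $H_n(D+M)$ to $H_n(D)$. Relation \eqref{eq:ratio} says that $H_n(D)[q]=D[q]/z$ in $V_N$. Therefore
$$
H_n(D+M)[1]=\frac{H_n(D)[q]}{q}=\frac{D[q]}{zq}=\frac{M(z)}{z}. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:bound}
Let $0<\delta\le1$, and suppose that $|\alpha_i-k/n|\ge2\delta$ for all $i$ and all $k\in\Z_N$. Then
$$
|m_k|\le L^k\quad\text{for }1\le k\le N,\qquad\text{where}\quad L=\frac{3}{\delta^{s+1}}\prod_{j=1}^t(|\beta_j|+2).
$$
\end{lemma}

\begin{proof}
We may assume that $m_1,\dots,m_N$ are not all zero. Choose $\rho>0$ such that $\sum_{k=1}^N|m_k|\rho^k=\delta$, and give $V_N$ the submultiplicative norm $\|\sum_{k<N}f_kz^k\|=\sum_{k<N}|f_k|\rho^k$. As operators, $\|D\|\le1$ and $\|M\|\le\delta$. Since $D$ is diagonal, we also have $\|(D+M+\alpha_i)[f]\|\ge(2\delta-\delta)\|f\|$. Consequently,
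$$
\|(D+M+\alpha_i)^{-1}\|\le1/\delta,\qquad \|D+M+\beta_j\|\le|\beta_j|+2,\qquad\|D+M+1\|\le3 .
$$
So the right-hand side of \eqref{eq:identity} has norm at most $\delta L$, while the left-hand side has norm exactly $\delta/\rho$. Hence $1/\rho\le L$, and $|m_k|\le\delta\rho^{-k}\le L^k$.
\end{proof}

\subsection{The \texorpdfstring{$S$}{S}-transform of the limit distribution}\label{sec:main}\

From now on we assume that there exist finite limits
\begin{equation}\label{eq:limits}
\lim_n\frac{\bm a_n}{n}=(A_1,\dots,A_s),\qquad\lim_n\frac{\bm b_n}{n}=(B_1,\dots,B_t),
\end{equation}
so that $\alpha_i\to A_i+1$ and $\beta_j\to B_j+1$.

\begin{theorem}\label{thm:main}
Suppose that $A_i\notin[-1,0)$ and $B_j\ne-1$ for all $i$ and $j$. Let $\mu$ be a weak-* limit of $\chi(p_n)$ along $\Lambda$; if some $A_i$ equals $0$, assume that $\mu$ is not the zero measure. Then the zeros of $p_n$, $n\in\Lambda$, are uniformly bounded, $\mu$ is a probability measure with compact support, and near the origin
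\begin{equation}\label{eq:S}
\mathcal S_\mu(w)=\frac{\prod_{i=1}^s(w+A_i+1)}{\prod_{j=1}^t(w+B_j+1)}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The zeros are bounded.} There exist $\eta\in[0,1)$ and $R\ge0$ such that
\begin{enumerate}
\item[(a)] no $A_i+1$ belongs to $[0,1-\eta]$;
\item[(b)] for all large $n\in\Lambda$, at least $\eta n$ zeros of $p_n$ lie in $|x|\le R$.
\end{enumerate}
Indeed, if no $A_i$ vanishes, take $\eta=R=0$. Otherwise $\mu\neq0$, and we take $R$ and $\eta$ with $0<\eta<\mu(\{|x|<R\})$.

Let $n\in\Lambda$ be large and $N=n-\lfloor\eta n\rfloor$. Then $k/n\in[0,1-\eta]$ for $k\in\Z_N$, so by (a) and Lemma~\ref{lem:bound} we have $|m_k|\le L^k$ for $1\le k\le N$, with some $L$ independent of $n$. By (b), $|\lambda_l|\le R$ for $l>N$. Since $N\ge(1-\eta)n$,
$$
|\lambda_1^k+\dots+\lambda_N^k|\le n(L^k+R^k)\le N\Big(\frac{L+R}{1-\eta}\Big)^k,\qquad1\le k\le N.
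$$
Theorem~\ref{thm:turan} gives $|\lambda_1|<5(L+R)/(1-\eta)$. Thus all the zeros stay in a fixed disk. It follows that $\mu$ is a compactly supported probability measure, and that $m_k\to m_k(\mu)$ along $\Lambda$ for every $k$.

\emph{The limit equation.} Now fix any $N$, and let $n\to\infty$ along $\Lambda$ in \eqref{eq:identity}. On $V_N$ we have $D\to0$ and $M\to\MM_\mu$, and $\MM_\mu+A_i+1$ is invertible because $A_i\ne-1$. Therefore
\begin{equation}\label{eq:lagrange}
\frac{\MM_\mu(z)}{z}=H(\MM_\mu(z)),\qquad\text{where}\quad
H(w)=(w+1)\,\frac{\prod_{j=1}^t(w+B_j+1)}{\prod_{i=1}^s(w+A_i+1)},
\end{equation}
modulo $z^N$. As $N$ is arbitrary, \eqref{eq:lagrange} holds near $z=0$. Since $B_j\ne-1$, we have $m_1(\mu)=H(0)\ne0$, and \eqref{eq:lagrange} shows that $\MM_\mu^{-1}(w)=w/H(w)$. By \eqref{eq:defS}, this is \eqref{eq:S}.
\end{proof}

The algebraic equation of \cite[Theorem 3.11]{MMP} follows at once.

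\begin{corollary}\label{cor:cauchy}
In the setting of Theorem~\ref{thm:main}, the function $y=u\,\mathcal G_\mu(u)$ satisfies, for large $u$,
$$
y\prod_{j=1}^t(y+B_j)=u\,(y-1)\prod_{i=1}^s(y+A_i).
$$
In particular, $u$ is a rational function of $y$, so the Riemann surface of $y(u)$ has genus $0$.
\end{corollary}

\begin{proof}
Put $z=1/u$ and $\MM_\mu(z)=y-1$ in \eqref{eq:lagrange}.
\end{proof}

\subsection{Escape of zeros to infinity}\label{sec:escape}\

The proviso $\mu\ne0$ does not appear in \cite[Theorem 3.9]{MMP}. It holds automatically for limits taken against all bounded continuous functions. It is also part of the conclusion, so Theorem~\ref{thm:main} gives that conclusion in every instance in which it is true. If loss of mass is allowed, the proviso cannot be omitted.

\begin{example}
Take $s=1$, $t=0$ and $a=a_1^{(n)}=e^{-n^2}$. Then $A_1=0$, and the hypotheses of \cite[Theorem 3.9]{MMP} hold. Since $|\raising{-n}{l}|\le n^l$ and $\raising{a}{l}\le a\,l!$ for $l\ge1$, formula \eqref{eq:pn} gives
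$$
|p_n(x)-1|\le e^{-n^2}\sum_{l=1}^n|x|^l .
$$
So $p_n\to1$ uniformly on compact sets, and the only weak-* limit of $\chi(p_n)$ is the zero measure.
\end{example}

Such behavior requires a numerator parameter to approach $-\Z_n$ faster than exponentially. It cannot be caused, for instance, by a parameter that is independent of $n$. The next result shows this, and it also covers the range $-1<A_i<0$.

\begin{proposition}\label{prop:noescape}
Suppose that $A_i\ne-1$ and $B_j\ne-1$ for all $i$ and $j$, and that for some $\varepsilon>0$ and all large $n$,
\begin{equation}\label{eq:separation}
|a_i^{(n)}+l|\ge\varepsilon^n,\qquad1\le i\le s,\quad l\in\Z_n .
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:cauchy} hold for every weak-* limit of $\chi(p_n)$.
\end{proposition}

\begin{proof}
By \eqref{eq:ratio}, for $1\le k\le n$,
$$
|c_k|=\binom nk\prod_{l=0}^{k-1}\frac{\prod_j|\beta_j-l/n|}{\prod_i|\alpha_i-l/n|}.
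$$
The factors in the numerator are uniformly bounded. For fixed $i$, the $k$ numbers $n\alpha_i-l$ form a progression of step $1$. The smallest of their moduli is at least $\varepsilon^n$, and for $m\ge2$ the $m$-th smallest is at least $(m-1)/2\ge m/4$. Hence
$$
\prod_{l=0}^{k-1}|\alpha_i-l/n|\ge\varepsilon^n\,\frac{k!}{(4n)^k}\ge\varepsilon^ne^{-4n}.
$$
So $\sum_k|c_k|\le C^n$ with $C$ independent of $n$, and Jensen's formula gives
$$
\frac1n\sum_{l=1}^n\log^+|\lambda_l|=\frac1{2\pi n}\int_0^{2\pi}\log|q(e^{i\varphi})|\,d\varphi\le\log C .
$$
It follows that for every $\eta<1$, condition (b) in the proof of Theorem~\ref{thm:main} holds with a suitable $R$. Since $A_i\ne-1$, condition (a) holds when $\eta$ is close to $1$. The rest of that proof applies unchanged.
\end{proof}

\section{A further example}\label{sec:example}

Consider the Jacobi--Pi\~neiro weights $x^{\gamma_j}(1-x)^\kappa$ on $[0,1]$, $1\le j\le r$, with fixed $\gamma_j,\kappa>-1$ and $\gamma_i-\gamma_j\notin\Z$ for $i\ne j$. Let $\bm n=(n_1,\dots,n_r)$ and $|\bm n|=n_1+\dots+n_r$. By \cite{BDFM}, see also \cite[Section 4.1]{MMP}, the $i$-th \textbf{Type I multiple orthogonal polynomial} is a constant multiple of
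$$
\HGF{r+1}{r}{-n_i+1,\ \gamma_i+\kappa+|\bm n|,\ (\gamma_i-\gamma_j-n_j+1)_{j\ne i}}{\gamma_i+1,\ (\gamma_i-\gamma_j+1)_{j\ne i}}{x}.
$$
Suppose that $|\bm n|\to\infty$ and $n_j/|\bm n|\to\theta_j>0$ for all $j$. With $n=n_i-1$, the numerator limits in \eqref{eq:limits} are $1/\theta_i$ and $-\theta_j/\theta_i$, $j\ne i$, and the denominator limits are all $0$.

Theorem~\ref{thm:main}, like \cite[Theorem 3.9]{MMP}, applies only if $\theta_i<\theta_j$ for all $j\ne i$. However, \eqref{eq:separation} holds because $\gamma_i-\gamma_j\notin\Z$. By Proposition~\ref{prop:noescape}, it is therefore enough that $\theta_i\ne\theta_j$ for all $j\ne i$. In that case every limit zero distribution $\mu$ of the $i$-th polynomial is a compactly supported probability measure, and $y=u\,\mathcal G_\mu(u)$ satisfies, for large $u$,
$$
y^{r+1}=u\Big(y+\frac1{\theta_i}\Big)\prod_{j=1}^r\Big(y-\frac{\theta_j}{\theta_i}\Big).
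$$
When the $\theta_j$ are distinct, this covers all $r$ components of the Type I vector.

\end{document}
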